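\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\def\HH{{\mathcal H}}
\def\bbR{\mathbb{R}}
\def\bbN{\mathbb{N}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[A Szeg\H{o} theorem for measurable symbols]{A Szeg\H{o} theorem for truncated Toeplitz operators with measurable symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strouse, Timotin and Zarrabi proved a Szeg\H{o} theorem for weighted traces of powers of truncated Toeplitz operators with continuous symbols. For each power $p$ and each $s\in[p,\infty]$ we give an explicit condition on the zeros that is necessary and sufficient for their formula to hold on all of $L^s$. We also characterize the bounded symbols for which it holds along every non-Blaschke sequence, and find the second term of the asymptotics for smooth symbols.
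\end{abstract}

\maketitle

Szeg\H{o}'s theorem on Toeplitz matrices requires no continuity of the symbol. The normalized trace of the $p$th power converges for every symbol in $L^p$~\cite{Av}, and the eigenvalues are distributed like the symbol whenever the latter is real and integrable~\cite{TZ}.

Toeplitz matrices are the simplest of the truncated Toeplitz operators $T_B[\psi]$ of Sarason~\cite{Sa}. Let $(\lambda_j)$ be a sequence in the unit disc and $B_n$ the Blaschke product with zeros $\lambda_1,\dots,\lambda_n$. Strouse, Timotin and Zarrabi~\cite{STZ} proved that, if $\sum(1-|\lambda_j|)=\infty$ and $\psi$ is continuous, then
\begin{equation}\tag{I}\label{I}
\Tr\Big(T_{B_n}\Big[\frac1{|B_n'|}\Big]T_{B_n}[\psi]^p\Big)\to\int_\bbT\psi^p\,dm
\end{equation}
for $p\in\bbN=\{1,2,\dots\}$, while for real $\psi$ and continuous $g$
\begin{equation}\tag{II}\label{II}
\Tr\Big(T_{B_n}\Big[\frac1{|B_n'|}\Big]g(T_{B_n}[\psi])\Big)\to\int_\bbT g\circ\psi\,dm.
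\end{equation}
The strongest later result known to us is due to Miheisi and O'Loughlin~\cite{MO}: for $\lambda_1=0$, these formulas hold for all continuous symbols exactly when $|B_n'|\to\infty$ almost everywhere. Some discontinuous symbols have been treated for a different quantity, the unweighted trace~\cite{Ba,MO}. For determinants, see~\cite{Bo}.

Here we remove the continuity assumption. For every $p$ and every $s\in[p,\infty]$, Theorem~\ref{th:main} identifies the sequences for which \eqref{I} holds on the whole of $L^s$. For $s=\infty$ the condition is that each Blaschke subsequence contribute a vanishing proportion of $|B_n'|$. The same condition characterizes the validity of \eqref{II}, with $g$ bounded, for all real symbols in $L^2$ and all nonnegative symbols in $L^1$. All our conditions are satisfied if $1-|\lambda_j|\ge cj^{-1/2}$. The exponent $1/2$ is sharp: beyond it, \eqref{I} can fail for a non-Blaschke sequence and an inner symbol. The exponent $2$ for real symbols is sharp as well; we do not characterize the smaller class of sequences for which \eqref{II} holds for all real symbols in $L^s$ when $s<2$.

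In place of the circulants of~\cite{STZ} we use reproducing kernels at boundary points. They lead to Rusak's rational Fej\'er means, whose convergence is studied in~\cite{AS}; such kernels have been applied to Toeplitz asymptotics in~\cite{NHG,MO}. The main new ingredient is Theorem~\ref{th:distribution}, a two-sided estimate, in terms of the zeros, for the density that represents the weighted trace.

Section~\ref{se:prelim} fixes the notation. Section~\ref{se:finite} contains the estimates for a single Blaschke product and Section~\ref{se:approx} the approximation argument; they are combined in Section~\ref{se:main} to give the main theorem. In Section~\ref{se:symbols} we keep the hypothesis of~\cite{STZ} on the zeros and determine the exact class of bounded symbols that it allows. Section~\ref{se:second} gives the second term in \eqref{II}, and Section~\ref{se:examples} the examples that prove sharpness.

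\section{Preliminaries}\label{se:prelim}

\subsection{Model spaces}
Integrals are over $\bbT$ unless otherwise indicated, and $m$ is normalized Lebesgue measure. For $B$ inner, $P_B$ is the orthogonal projection of $L^2$ onto $K_B=H^2\ominus BH^2$. Blaschke products are formed with the factors $b_0=z$ and $b_\lambda=\frac{|\lambda|}{\lambda}\frac{\lambda-z}{1-\bar\lambda z}$, so that $b_\lambda(0)=|\lambda|$. We write
\[
d_j=1-|\lambda_j|^2,\qquad \PP_j(\zeta)=\frac{d_j}{|\zeta-\lambda_j|^2}.
\]

Let $B=\prod_{j=1}^nb_{\lambda_j}$. The reproducing kernel of $K_B$ at $\zeta\in\bbT$ is
$k^B_\zeta(z)=(1-\overline{B(\zeta)}B(z))/(1-\bar\zeta z)$, and $\hat k^B_\zeta$ denotes its normalization. For $\zeta,\eta\in\bbT$,
\begin{equation}\label{eq:kernel}
\|k^B_\zeta\|^2=|B'(\zeta)|=\sum_{j=1}^n\PP_j(\zeta)\ge\frac14\sum_{j=1}^nd_j,
\qquad |k^B_\zeta(\eta)|=|k^B_\eta(\zeta)|\le\frac2{|\zeta-\eta|}.
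\end{equation}
If $B=uv$, then $K_B=K_u\oplus uK_v$, and correspondingly
\begin{equation}\label{eq:split}
k^B_\zeta=k^u_\zeta+\overline{u(\zeta)}\,u\,k^v_\zeta,\qquad \|k^B_\zeta-k^u_\zeta\|^2=|v'(\zeta)|.
\end{equation}

We have $P_B=P_+-BP_+\bar B$, where $P_+$ is the Riesz projection. By a theorem of Marcinkiewicz and Zygmund~\cite{MZ}, a bounded operator on $L^r$ extends with the same norm to the space $L^r(\HH)$ of functions with values in a Hilbert space $\HH$. Hence, for $1<r<\infty$, the norm of $P_B$ on $L^r(\HH)$ has a bound depending only on $r$.

\subsection{The weighted trace}
For $\psi\in L^1$ the operator $T_B[\psi]$ on the finite dimensional space $K_B$ is defined by $\<T_B[\psi]f_1,f_2\>=\int\psi f_1\bar f_2\,dm$. The map $\psi\mapsto T_B[\psi]$ is multiplicative on $H^\infty$. The reproducing property gives $T_B[\psi]=\int\psi(\zeta)\,k^B_\zeta\otimes k^B_\zeta\,dm(\zeta)$, a formula also used in~\cite{MO}. Therefore $\|T_B[\psi]\|\le\|\psi\|_1\|B'\|_\infty$, and for any operator $X$ on $K_B$
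\begin{equation}\label{eq:tau}
\tau_B(X):=\Tr\Big(T_B\Big[\frac1{|B'|}\Big]X\Big)=\int\<X\hat k^B_\zeta,\hat k^B_\zeta\>\,dm(\zeta).
\end{equation}
So $\tau_B$ is positive and $\tau_B(I)=1$. In particular
\begin{equation}\label{eq:h}
\tau_B(T_B[\psi])=\int\psi h_B\,dm,\qquad\text{where}\quad h_B(\eta)=\int|\hat k^B_\zeta(\eta)|^2\,dm(\zeta).
\end{equation}

\subsection{Sequences of zeros}\label{sse:sequences}
Given an infinite sequence $(\lambda_j)$, we abbreviate $T_{B_n}$, $P_{B_n}$, $\tau_{B_n}$, $h_{B_n}$, $k^{B_n}_\zeta$ to $T_n$, $P_n$, $\tau_n$, $h_n$, $k^n_\zeta$. The functions $|B_n'|$ increase on $\bbT$ to $\rho=\sum_j\PP_j$, and we put $E=\{\rho<\infty\}$.

If $\sum d_j=\infty$, then $|B_n'|\to\infty$ uniformly, $B_n\to0$ weak star in $L^\infty$, and $P_n\to P_+$ strongly. Otherwise $P_n\to P_B$ strongly, where $B$ is the infinite product. For $\zeta\in E$, \eqref{eq:split} shows that $k^n_\zeta$ converges in $H^2$ to a function $k^B_\zeta\in K_B$ with $\|k^B_\zeta\|^2=\rho(\zeta)$.

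For real $\psi\in L^1$ there is a probability measure $\nu_n$ on $\bbR$ with $\int_\bbR g\,d\nu_n=\tau_n(g(T_n[\psi]))$. Formula \eqref{II} for all bounded continuous $g$ says that $\nu_n$ converges weakly to the distribution of $\psi$.

\section{Estimates for finite Blaschke products}\label{se:finite}

In this section $B=\prod_{j=1}^nb_{\lambda_j}$ is fixed. To each zero we attach its mean share of $|B'|$,
\[
w_j=\int\frac{\PP_j}{|B'|}\,dm,\qquad\text{so that}\quad\sum_{j=1}^n w_j=1.
\]
For $t>0$ and $1<q<\infty$ define
\[
W_B(t)=\sum_{j:\,w_j>td_j}w_j,\qquad R_q(B)=\Big(\sum_j w_j^qd_j^{1-q}\Big)^{1/q},\qquad R_\infty(B)=\max_j\frac{w_j}{d_j}.
\]
For a divisor $u$ of $B$ put
\[
h^u(\eta)=\int\frac{|k^u_\zeta(\eta)|^2}{|B'(\zeta)|}\,dm(\zeta).
\]
Thus $h^B=h_B$, while $h^u=0$ for constant $u$.

\begin{lemma}\label{le:divisor}
Let $u=\prod_{j\in J}b_{\lambda_j}$, where $\emptyset\ne J\subset\{1,\dots,n\}$. Then:
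\begin{itemize}
\item[(i)] $\int h^u\,dm=\sum_{J}w_j$.
\item[(ii)] $h^u\le4+16\max_{J}w_j/d_j$.
\item[(iii)] The function $\phi=1-\Re u$ satisfies $0\le\phi\le2$,
\[
\int\phi\,dm\le\sum_Jd_j,\qquad\text{and}\qquad\int\phi h_B\,dm\ge\sum_Jw_j.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:kernel} and Fubini's theorem.

(ii) Fix $\eta\in\bbT$, let $\lambda_i$ be a zero of $u$ nearest to $\eta$, and put $r=|\eta-\lambda_i|$. If $|\zeta-\eta|\le r$, then $|\zeta-\lambda_j|\le2|\eta-\lambda_j|$ for all $j\in J$, so
\[
|B'(\zeta)|\ge|u'(\zeta)|\ge\tfrac14|u'(\eta)|=\tfrac14\|k^u_\eta\|^2.
\]
These points $\zeta$ contribute at most $4$ to $h^u(\eta)$. If $|\zeta-\eta|>r$, then $|\zeta-\lambda_i|\le2|\zeta-\eta|$, so $|k^u_\zeta(\eta)|^2\le16\PP_i(\zeta)/d_i$. These points contribute at most $16w_i/d_i$.

(iii) We have $\int\phi\,dm=1-\prod_J|\lambda_j|\le\sum_Jd_j$. Write $B=uv$. Since $\bar uk^u_\zeta\perp H^2$, \eqref{eq:split} gives
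\[
\<uk^B_\zeta,k^B_\zeta\>=\<k^B_\zeta,\bar uk^B_\zeta\>=u(\zeta)\<k^B_\zeta,k^v_\zeta\>=u(\zeta)|v'(\zeta)|.
\]
Hence $\int\phi|k^B_\zeta|^2\,dm\ge|B'(\zeta)|-|v'(\zeta)|=|u'(\zeta)|$. Divide by $|B'(\zeta)|$ and integrate in $\zeta$.
\end{proof}

The lemma shows that the large values of $h_B$ are distributed like those of the ratios $w_j/d_j$, when the index $j$ is given mass $d_j$.

\begin{theorem}\label{th:distribution}
For every $t>0$,
\begin{equation}\label{eq:two-sided}
\frac12\int(h_B-8-32t)_+\,dm\le W_B(t)\le4\int\Big(h_B-\frac t2\Big)_+dm.
\end{equation}
Consequently, for $1<q\le\infty$ there is a constant $c_q$, independent of $B$, such that
\[
c_q^{-1}R_q(B)\le\|h_B\|_q\le c_q(1+R_q(B)).
\]
\end{theorem}

\begin{proof}
Take $J=\{j:w_j>td_j\}$ and write $B=uv$, with $u=\prod_Jb_{\lambda_j}$. By \eqref{eq:split} and Lemma~\ref{le:divisor}(ii) applied to $v$,
\[
h_B\le2h^u+2h^v\le2h^u+8+32t.
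\]
As $\int h^u\,dm=W_B(t)$, the left inequality follows. For the right one we may assume $J\neq\emptyset$. The function $\phi$ of Lemma~\ref{le:divisor}(iii) has $\int\phi\,dm\le W_B(t)/t$, so
\[
W_B(t)\le\int\phi h_B\,dm\le\frac{W_B(t)}2+2\int\Big(h_B-\frac t2\Big)_+dm.
\]

For $q<\infty$, multiply \eqref{eq:two-sided} by $(q-1)t^{q-2}$ and integrate over $t>0$. This gives
\[
\frac{32^{1-q}}{2q}\|(h_B-8)_+\|_q^q\le R_q(B)^q\le\frac{2^{q+1}}q\|h_B\|_q^q.
\]
Finally, \eqref{eq:two-sided} with $t=2\|h_B\|_\infty$ gives $R_\infty(B)\le2\|h_B\|_\infty$, and Lemma~\ref{le:divisor}(ii) gives $\|h_B\|_\infty\le4+16R_\infty(B)$.
\end{proof}

Although $h_B$ is defined through the first power of $T_B[\psi]$, it governs the higher powers too.

\begin{lemma}\label{le:powers}
Let $p\in\bbN$, $p\le s<\infty$ and $p/s+1/q=1$. There is a constant $C$, depending only on $p$ and $s$, with the following properties.
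\begin{itemize}
\item[(i)] For all $\psi_1,\dots,\psi_p\in L^s$,
\[
|\tau_B(T_B[\psi_1]\cdots T_B[\psi_p])|\le C\|h_B\|_q\|\psi_1\|_s\cdots\|\psi_p\|_s.
\]
\item[(ii)] If $|\tau_B(T_B[\psi]^p)|\le M\|\psi\|_s^p$ for all $\psi\in L^s$, then $\|h_B\|_q\le CM$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mathbf k(\eta)\in\HH=L^2$ be the function $\zeta\mapsto\hat k^B_\zeta(\eta)$. Then $\|\mathbf k(\eta)\|_\HH^2=h_B(\eta)$, so $\mathbf k$ has norm $\|h_B\|_q^{1/2}$ in $L^{2q}(\HH)$. By \eqref{eq:tau} and Fubini's theorem, the trace in question equals
\[
\int\big\<(\psi_1P_B\psi_2\cdots P_B\psi_p\mathbf k)(\eta),\mathbf k(\eta)\big\>_\HH\,dm(\eta).
\]
We estimate from right to left, using H\"older's inequality at each multiplication. The $i$th projection, $1\le i\le p-1$, acts on $L^{r_i}(\HH)$ with $1/r_i=i/s+1/(2q)\in(0,1)$, where its norm is bounded independently of $B$. Since $p/s+2/(2q)=1$, a last use of H\"older's inequality gives (i).

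(ii) Taking $\psi=1$ shows that $M\ge1$. Suppose first that $r=s/p>1$. Let $f$ be a strictly positive trigonometric polynomial and $\Phi=f+i\tilde f$, with $\tilde f$ the conjugate function. Then $\Re\Phi>0$ on $\overline\bbD$, so $\psi=\Phi^{1/p}\in H^\infty$ and $T_B[\psi]^p=T_B[\Phi]$. By the M.~Riesz theorem,
\[
\int fh_B\,dm=\Re\,\tau_B(T_B[\psi]^p)\le M\|\Phi\|_r\le CM\|f\|_r.
\]
As $h_B\ge0$ and $q$ is conjugate to $r$, the claim follows by duality.

Now let $s=p$, so that $q=\infty$. The case $p=1$ is immediate from \eqref{eq:h}, so let $p\ge2$. Choose $j$ with $w_j/d_j=R_\infty(B)$. If this ratio is below $1$, then $h_B\le20$ and we are done. Otherwise $h_B\le20w_j/d_j$, and it suffices to bound $w_j/d_j$. Put
\[
\Phi=\frac{d_j^2}{(1-\bar\lambda_jz)^2},\qquad e=\frac{d_j^{1/2}}{1-\bar\lambda_jz}.
\]
Then $|\Phi|\le4$, $\|\Phi\|_1=d_j$ and $\Phi(\lambda_j)=1$. The unit vector $e\in K_B$ therefore satisfies $T_B[\Phi]^*e=e$. Hence $\|T_B[\Phi]k^B_\zeta\|^2\ge|e(\zeta)|^2=\PP_j(\zeta)$, and so
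\[
\tau_B(T_B[\Phi]^*T_B[\Phi])\ge w_j.
\]
Since $X\mapsto\tau_B(X^*X)^{1/2}$ is a seminorm, one of the four nonnegative functions $(\Re\Phi)_\pm$, $(\Im\Phi)_\pm$, call it $\psi$, has $\tau_B(T_B[\psi]^2)\ge w_j/16$.

The numbers $a_i=\tau_B(T_B[\psi]^i)$ are moments of a positive measure on $[0,\infty)$, so $a_2^{p-1}\le a_1^{p-2}a_p$ by H\"older's inequality. Here $a_1\le\|h_B\|_\infty d_j\le20w_j$ and $a_p\le M4^{p-1}d_j$. Thus
\[
(w_j/16)^{p-1}\le(20w_j)^{p-2}\,4^{p-1}Md_j,
\]
that is, $w_j/d_j\le64^{p-1}20^{p-2}M$.
\end{proof}

\section{Approximating by truncated kernels}\label{se:approx}

We return to an infinite sequence. Write $w_{n,j}=\int\PP_j/|B_n'|\,dm$ for $j\le n$, and $W_n=W_{B_n}$. In this section we assume that
\begin{equation}\label{eq:U}
\sum_jd_j=\infty\qquad\text{and}\qquad\lim_{t\to\infty}\limsup_{n\to\infty}W_n(t)=0.
\end{equation}

The idea is to discard the zeros that make $h_n$ large. Given $n$ and $t$, let $v$ be the product of the factors $b_{\lambda_j}$ with $j\le n$ and $w_{n,j}\le td_j$, and set
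\[
f_\zeta=f^{n,t}_\zeta=|B_n'(\zeta)|^{-1/2}\,k^v_\zeta\in K_{B_n}.
\]
By \eqref{eq:split}, $\|f_\zeta\|\le1$ and $\int\|\hat k^n_\zeta-f_\zeta\|^2\,dm(\zeta)=W_n(t)$. So, if an operator $X$ on $K_{B_n}$ and a function $a$ on $\bbT$ are both bounded by $M$, then
\begin{equation}\label{eq:replace}
\Big|\tau_n(X)-\int a\,dm\Big|\le\int\big|\<(X-a(\zeta))f_\zeta,f_\zeta\>\big|\,dm(\zeta)+4MW_n(t)^{1/2}.
\end{equation}

\begin{lemma}\label{le:concentration}
Let $r\in\{1,2\}$ and $\psi\in L^r$. For each fixed $t$,
\[
\iint|\psi(\eta)-\psi(\zeta)|^r\,|f^{n,t}_\zeta(\eta)|^2\,dm(\eta)\,dm(\zeta)\to0.
\]
\end{lemma}

\begin{proof}
The marginals of the measure $|f_\zeta(\eta)|^2\,dm(\eta)\,dm(\zeta)$ have densities $\|f_\zeta\|^2\le1$ and $h^v\le4+16t$. The $r$th root of the double integral is thus a seminorm in $\psi$ that is at most $(5+16t)\|\psi\|_r$, and it is enough to consider Lipschitz functions. If $\psi$ has Lipschitz constant $L$ and $r=2$, then by \eqref{eq:kernel} the integral is at most $4L^2\int|B_n'|^{-1}dm$, which tends to $0$ (compare~\cite{MO}). The case $r=1$ follows by the Cauchy--Schwarz inequality.
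\end{proof}

\begin{lemma}\label{le:sufficiency}
Assume \eqref{eq:U}. Then \eqref{I} holds for all $\psi\in L^\infty$ and $p\in\bbN$. If $\psi\in L^2$ is real, or $\psi\in L^1$ is nonnegative, then \eqref{II} holds for all bounded continuous $g$.
\end{lemma}

\begin{proof}
In each case we show that the integral on the right of \eqref{eq:replace} tends to $0$ for fixed $t$, and then let $t\to\infty$. Write $T=T_n[\psi]$ and $c=\psi(\zeta)$.

If $\psi\in L^2$, then $\|(T-c)f_\zeta\|\le\|(\psi-c)f_\zeta\|$, so $\int\|(T-c)f_\zeta\|^2\,dm(\zeta)\to0$ by Lemma~\ref{le:concentration}. For bounded $\psi$ we have
\[
\|(T^p-c^p)f_\zeta\|\le p\|\psi\|_\infty^{p-1}\|(T-c)f_\zeta\|,
\]
which gives \eqref{I}. For real $\psi$ and bounded $g$ with Lipschitz constant $L$, the spectral theorem gives $\|(g(T)-g(c))f_\zeta\|\le L\|(T-c)f_\zeta\|$. So \eqref{II} holds for such $g$, and they suffice to test weak convergence of $\nu_n$.

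Now let $0\le\psi\in L^1$ and $g(x)=1/(x+y)$ on $[0,\infty)$, with $y>0$. We claim that
\begin{equation}\label{eq:jensen}
g(c)+g'(c)(T-c)\le g(T)\le T_n[g\circ\psi].
\end{equation}
The first inequality is the convexity of $g$. For the second, let $f\in K_{B_n}$ and $f_1=g(T)f$. Then $\<f,f_1\>=\int(\psi+y)|f_1|^2\,dm$, so the Cauchy--Schwarz inequality gives
\[
\<f,f_1\>^2\le\<f,f_1\>\int\frac{|f|^2}{\psi+y}\,dm,
\]
as required. From \eqref{eq:jensen} we obtain
\[
|\<(g(T)-g(c))f_\zeta,f_\zeta\>|\le y^{-2}\int|\psi-c|\,|f_\zeta|^2\,dm,
\]
and Lemma~\ref{le:concentration} with $r=1$ yields \eqref{II} for this $g$. These functions span a dense subspace of $C_0[0,\infty)$. All the measures involved are probability measures on $[0,\infty)$, so weak convergence follows.
\end{proof}

\section{A Szeg\H{o} theorem for symbols in $L^s$}\label{se:main}

We introduce a scale of conditions $(\mathrm C_q)$, $1\le q\le\infty$. They involve only the numbers
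\[
d_j=1-|\lambda_j|^2\qquad\text{and}\qquad w_{n,j}=\int\frac{\PP_j}{\PP_1+\dots+\PP_n}\,dm.
\]
\begin{itemize}
\item[$(\mathrm C_1)$] For every $J\subset\bbN$ with $\sum_{j\in J}d_j<\infty$, we have $\sum_{j\in J,\,j\le n}w_{n,j}\to0$.
\item[$(\mathrm C_q)$] $\sum_jd_j=\infty$ and $\sup_n\sum_{j\le n}w_{n,j}^qd_j^{1-q}<\infty$ \quad($1<q<\infty$).
\item[$(\mathrm C_\infty)$] $\sum_jd_j=\infty$ and $\sup_n\max_{j\le n}w_{n,j}/d_j<\infty$.
\end{itemize}
The choice $J=\bbN$ shows that $(\mathrm C_1)$ also excludes Blaschke sequences. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(\lambda_j)$ be any sequence in $\bbD$. Let $p\in\bbN$, $p\le s\le\infty$, and define $q$ by $p/s+1/q=1$.
\begin{enumerate}
\item Formula \eqref{I} holds for every $\psi\in L^s$ if and only if $(\mathrm C_q)$ holds.
\item Formula \eqref{II} holds for every real $\psi\in L^\infty$ and every bounded continuous $g$ if and only if $(\mathrm C_1)$ holds. In that case it also holds for every real $\psi\in L^2$ and every nonnegative $\psi\in L^1$.
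\item Suppose that $(\mathrm C_q)$ holds, $\psi\in L^s$ is real, and either $p$ is even or $\psi\ge0$. Then \eqref{II} holds for every continuous $g$ with $g(x)=O(1+|x|^p)$.
\end{enumerate}
\end{theorem}

Two more lemmas are needed. The first connects these conditions with the previous section.

\begin{lemma}\label{le:CimpliesU}
Each condition $(\mathrm C_q)$ implies \eqref{eq:U}.
\end{lemma}

\begin{proof}
For $1<q<\infty$ we have $W_n(t)\le t^{1-q}R_q(B_n)^q$, while $W_n(t)=0$ for $t\ge R_\infty(B_n)$. This settles $q>1$.

Suppose that $(\mathrm C_1)$ holds and \eqref{eq:U} fails. There are then $\gamma>0$ and $n_1<n_2<\cdots$ with $W_{n_l}(2^l)>\gamma$. The sets $J_l=\{j\le n_l:w_{n_l,j}>2^ld_j\}$ satisfy $\sum_{J_l}d_j\le2^{-l}$ and $\sum_{J_l}w_{n_l,j}>\gamma$. Their union violates $(\mathrm C_1)$.
\end{proof}

\begin{lemma}\label{le:necessity}
If \eqref{I} holds with $p=1$ for all $\psi\in L^\infty$, then $(\mathrm C_1)$ holds.
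\end{lemma}

\begin{proof}
The hypothesis says that $h_n\to1$ weakly in $L^1$.

We show first that $\rho=\infty$ almost everywhere. For $\lambda_1=0$ this is proved in~\cite{MO}; here is a direct argument. Suppose that $F=\{\rho\le L\}$ has positive measure for some finite $L$. Its complement also has positive measure, since $\int\rho\,dm=\infty$. By the symmetry in \eqref{eq:kernel},
\[
m(F)-\int_Fh_n\,dm=\int_F\int_{\bbT\setminus F}|k^n_\zeta(\eta)|^2\Big(\frac1{|B_n'(\zeta)|}-\frac1{|B_n'(\eta)|}\Big)dm(\eta)\,dm(\zeta),
\]
because the contribution of $F\times F$ cancels. The functions $k^n_\zeta(\eta)$ converge in $L^2(F\times\bbT)$ to $k^B_\zeta(\eta)$. This limit is nonzero almost everywhere, since each $k^B_\zeta$ is a nonzero element of $H^2$. The bracket converges boundedly to $1/\rho(\zeta)-1/\rho(\eta)>0$. So the right side has a positive limit, a contradiction.

Dominated convergence now gives $w_{n,j}\to0$ for each $j$. A weakly convergent sequence in $L^1$ is uniformly integrable (Dunford--Pettis), so \eqref{eq:two-sided} gives $\sup_nW_n(t)\to0$ as $t\to\infty$. If $\sum_Jd_j<\infty$, then
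\[
\sum_{j\in J,\,j\le n}w_{n,j}\le W_n(t)+\sum_{j\in J,\,j\le n}\min(w_{n,j},td_j).
\]
For fixed $t$ the last sum tends to $0$, again by dominated convergence. Letting $t\to\infty$ gives $(\mathrm C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) Put $Q_n(\psi)=\tau_n(T_n[\psi]^p)$. Assume $(\mathrm C_q)$. By Lemmas~\ref{le:CimpliesU} and~\ref{le:sufficiency}, \eqref{I} holds on $L^\infty$. If $s<\infty$, then $\sup_n\|h_n\|_q<\infty$ by Theorem~\ref{th:distribution}. Telescoping and Lemma~\ref{le:powers}(i) give
\[
|Q_n(\psi)-Q_n(\phi)|\le C\|\psi-\phi\|_s(\|\psi\|_s+\|\phi\|_s)^{p-1}
\]
with $C$ independent of $n$. So \eqref{I} extends to $L^s$ by density.

Conversely, assume \eqref{I} on $L^s$, and let $\psi\in L^\infty$. The polynomials $x\mapsto Q_n(1+x\psi)$ have degree at most $p$ and converge pointwise to $\int(1+x\psi)^p\,dm$. Their coefficients therefore converge, and the coefficient of $x$ gives \eqref{I} for the first power. By Lemma~\ref{le:necessity}, $(\mathrm C_1)$ holds. This settles the case $s=\infty$, and shows in all cases that $\sum d_j=\infty$.

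If $s<\infty$, consider the bounded symmetric $p$-linear forms on $L^s$ associated with the $Q_n$. By polarization they are pointwise bounded. The uniform boundedness principle, applied in each variable in turn, gives $|Q_n(\psi)|\le M\|\psi\|_s^p$ with $M$ independent of $n$. Lemma~\ref{le:powers}(ii) and Theorem~\ref{th:distribution} yield $\sup_nR_q(B_n)<\infty$, so $(\mathrm C_q)$ holds.

(2) Sufficiency follows from Lemmas~\ref{le:CimpliesU} and~\ref{le:sufficiency}. For necessity, take $g(x)=x$ on $[-\|\psi\|_\infty,\|\psi\|_\infty]$ and use Lemma~\ref{le:necessity}.

(3) Either $\psi\in L^2$ or $\psi\ge0$, so $\nu_n$ converges weakly to the distribution of $\psi$ by Lemma~\ref{le:sufficiency}. By (1), $\int_\bbR|x|^p\,d\nu_n\to\int|\psi|^p\,dm$. These two facts imply that $|x|^p$ is uniformly integrable with respect to $(\nu_n)$, and (3) follows.
\end{proof}

We also obtain the analogue of Szeg\H{o}'s theorem on the geometric mean.

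\begin{corollary}
If $(\mathrm C_\infty)$ holds, $0\le\psi\in L^1$ and $\psi\ne0$, then
\[
\tau_n(\log T_n[\psi])\to\int\log\psi\,dm\in[-\infty,\infty).
\]
\end{corollary}

\begin{proof}
Part (3) with $p=s=1$ bounds the upper limit by $\int\log(\psi+\epsilon)\,dm$ for each $\epsilon>0$, hence by $\int\log\psi\,dm$. If $\log\psi\in L^1$, then \eqref{eq:jensen} and the formula $\log x=\int_0^\infty(\frac1{1+y}-\frac1{x+y})\,dy$ give $\log T_n[\psi]\ge T_n[\log\psi]$. Part (1), applied to $\log\psi$, gives the matching lower limit.
\end{proof}

\section{Symbols that are admissible for all sequences}\label{se:symbols}

Let $\RR$ be the linear space of those $\psi\in L^\infty$ such that, for almost every $\zeta$,
\begin{equation}\label{eq:regular}
\int_{\{\eta:\,|\psi(\eta)-\psi(\zeta)|>\epsilon\}}\frac{dm(\eta)}{|\eta-\zeta|^2}<\infty\qquad\text{for all }\epsilon>0.
\end{equation}
It contains the Riemann integrable functions, which are continuous almost everywhere. It also contains the bounded functions of the Sobolev space $H^{1/2}$, for which $(\psi(\eta)-\psi(\zeta))/(\eta-\zeta)\in L^2(\bbT^2)$. Recall that the set $E$ of Section~\ref{sse:sequences} is empty for a non-Blaschke sequence.

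\begin{theorem}\label{th:symbols}
A symbol $\psi\in L^\infty$ satisfies \eqref{I} for all $p$ and all non-Blaschke sequences if and only if $\psi\in\RR$. More precisely:
\begin{enumerate}
\item If $\psi\in\RR$, then for every sequence $(\lambda_j)$ and every polynomial $g$,
\[
\tau_n(g(T_n[\psi]))\to\int_{\bbT\setminus E}g\circ\psi\,dm+\int_E\<g(T_B[\psi])\hat k^B_\zeta,\hat k^B_\zeta\>\,dm(\zeta).
\]
For real $\psi$ the same is true for every continuous $g$.
\item If $\psi\notin\RR$, then \eqref{I} fails with $p=1$ for some non-Blaschke sequence.
\end{enumerate}
\end{theorem}

For continuous $\psi$ and $g(x)=x$, the limit in (1) was computed in~\cite{MO}. For (2) we use the Fej\'er means $\sigma_u(\zeta)=\int\psi|\hat k^u_\zeta|^2\,dm$, where $u$ is a nonconstant finite Blaschke product. Note that $\tau_u(T_u[\psi])=\int\sigma_u\,dm$. By \eqref{eq:split},
\[
\|\hat k^{uv}_\zeta-\hat k^u_\zeta\|^2=2-2\Big|\frac{u'(\zeta)}{(uv)'(\zeta)}\Big|^{1/2}\le2\Big|\frac{v'(\zeta)}{u'(\zeta)}\Big|.
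\]
Hence, when $|\psi|\le1$,
\begin{equation}\label{eq:sigma}
|\sigma_{uv}-\sigma_u|\le3|v'/u'|^{1/2}\quad\text{on }\bbT.
\end{equation}

\begin{lemma}\label{le:transport}
Let $0\le\psi\le1$, $0<\gamma<\beta$ and $F=\{\psi\ge\beta\}$. Let $A\subset\bbT\setminus F$ be a nonempty compact set with $\int_F|\eta-\zeta|^{-2}dm(\eta)=\infty$ for all $\zeta\in A$. Then, for each $u$,
\[
\sup_v\int\sigma_{uv}\,dm\ge\int_{\bbT\setminus A}\sigma_u\,dm+\gamma\,m(A),
\]
where $v$ runs over the finite Blaschke products.
\end{lemma}

\begin{proof}
Choose $t>0$ with $\beta(1-e^{-t})/t\ge\gamma$. Let $\delta>0$, and let $U\supset A$ be open with $m(U\setminus A)<\delta$. For $0<r'<r$ put
\[
G=\{\eta\in F:r'<\dist(\eta,A)<r\},\qquad D(\zeta)=2t\int_G\frac{dm(\eta)}{|\eta-\zeta|^2}.
\]
The measure of $\{\eta\in F:\dist(\eta,A)<r\}$ tends to $0$ with $r$. So we can fix $r$ such that, for every $r'$, we have $\overline G\subset U$ and $D<\delta$ outside $U$. On $A$ the functions $D$ are continuous and increase to $\infty$ as $r'\downarrow0$. By compactness we can fix $r'$ with $D>1/\delta$ on $A$.

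Take finite Blaschke products $v_l$ whose zeros $\lambda$ lie within $1/l$ of $G$ and satisfy
\[
\sum_\lambda(1-|\lambda|^2)\delta_\lambda\to2t\,1_G\,m\quad\text{weak star on }\overline\bbD.
\]
To obtain them, approximate the limit by finite sums of point masses on $G$, each smaller than $1/l$, and replace a mass $d$ at $\xi$ by the zero $\sqrt{1-d}\,\xi$. Then $|v_l'|\to D$ on $\bbT\setminus\overline G$. Passing to a subsequence, we may assume $v_l\to V$ weak star in $H^\infty$. The identity
\[
1-|b_\lambda(z)|^2=\frac{(1-|\lambda|^2)(1-|z|^2)}{|1-\bar\lambda z|^2}
\]
shows that $-\log|V|$ is the Poisson integral of $t1_G$. So $|V|=e^{-t}$ almost everywhere on $G$. For $\zeta\in A$,
\[
\int_G|k^{v_l}_\zeta|^2\,dm\ge\frac{D(\zeta)}t-2\Big|\int_G\frac{v_l(\eta)}{|\eta-\zeta|^2}\,dm(\eta)\Big|,
\]
and the limit of the right side is at least $(1-e^{-t})D(\zeta)/t$. Therefore $\liminf_l\sigma_{v_l}\ge\gamma$ on $A$.

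Now apply \eqref{eq:sigma}, with the two factors interchanged on $A$. For a constant $C$ depending only on $u$, the function $\liminf_l\sigma_{uv_l}$ is at least $\gamma-C\sqrt\delta$ on $A$, at least $\sigma_u-C\sqrt\delta$ outside $U$, and nonnegative on $U\setminus A$. Use Fatou's lemma and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symbols}]
(1) For almost every $\zeta\notin E$, denoting by $I_\epsilon$ the integral in \eqref{eq:regular}, we have from \eqref{eq:kernel}
\[
\|(T_n[\psi]-\psi(\zeta))\hat k^n_\zeta\|^2\le\epsilon^2+\frac{16\|\psi\|_\infty^2I_\epsilon}{|B_n'(\zeta)|}.
\]
So the left side tends to $0$, and $\<g(T_n[\psi])\hat k^n_\zeta,\hat k^n_\zeta\>\to g(\psi(\zeta))$ for every polynomial $g$. For $\zeta\in E$ we have $\hat k^n_\zeta\to\hat k^B_\zeta$ in norm and $P_n\psi P_n\to P_B\psi P_B$ strongly. The same expression then tends to $\<g(T_B[\psi])\hat k^B_\zeta,\hat k^B_\zeta\>$. Apply dominated convergence in \eqref{eq:tau}. For real $\psi$, the Weierstrass theorem extends the result to continuous $g$.

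(2) Since $h_n$ is real, we may pass to $\Re\psi$ or $\Im\psi$, and then normalize so that $0\le\psi\le1$. Condition \eqref{eq:regular} fails on a set of positive measure. After replacing $\psi$ by $1-\psi$ if necessary, there are therefore rationals $0<\alpha<\beta$ and a compact set $A\subset\{\psi\le\alpha\}$ with $m(A)>0$ to which Lemma~\ref{le:transport} applies. Fix $\gamma\in(\alpha,\beta)$.

Let $u_0$ be any finite Blaschke product. By \eqref{eq:sigma} and Fej\'er's theorem, $\sigma_{z^Nu_0}\to\psi$ in $L^1$ as $N\to\infty$. The lemma, with $u=z^Nu_0$ and $N$ large, provides $v$ such that
\[
\int\sigma_{z^Nu_0v}\,dm\ge\int\psi\,dm+\tfrac12(\gamma-\alpha)m(A).
\]
Repeat this step with $z^Nu_0v$ in place of $u_0$, and so on. The resulting sequence contains $0$ infinitely often, and \eqref{I} fails along it.
\end{proof}

\section{The second term}\label{se:second}

For smooth symbols the error in \eqref{II} can be identified. Let $\psi$ be real with $\sum_l|l||\hat\psi(l)|<\infty$, and let $g\in C^2(\bbR)$ be real. Let $T_\psi$ be the Toeplitz operator on $H^2$. Define $\chi_\zeta$ and the jointly continuous function $G_c(x)$ by
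\[
\chi_\zeta=\frac{\psi-\psi(\zeta)}{1-\bar\zeta z},\qquad g(x)=g(c)+g'(c)(x-c)+(x-c)^2G_c(x),
\]
and put
\[
\Omega(\zeta)=2\<G_{\psi(\zeta)}(T_\psi)P_+\chi_\zeta,P_+\chi_\zeta\>-g'(\psi(\zeta))\sum_{l\in\mathbb Z}|l|\hat\psi(l)\zeta^l.
\]

\begin{theorem}\label{th:second}
With these assumptions, for every non-Blaschke sequence,
\[
\tau_n(g(T_n[\psi]))=\int g\circ\psi\,dm+\int\frac{\Omega}{|B_n'|}\,dm+o\Big(\int\frac{dm}{|B_n'|}\Big).
\]
\end{theorem}

For $B_n=z^n$ this is a two-term trace formula of the kind found by Widom~\cite{Wi}. For linear $g$ it is a Voronovskaya type formula for the Fej\'er means; compare~\cite{AS}.

\begin{proof}
Write $T=T_n[\psi]$, $c=\psi(\zeta)$ and $y_n=(T-c)k^n_\zeta$. By \eqref{eq:tau} it is enough to prove that
\begin{equation}\label{eq:taylor}
\<(g(T)-g(c))k^n_\zeta,k^n_\zeta\>=g'(c)\<(\psi-c)k^n_\zeta,k^n_\zeta\>+\<G_c(T)y_n,y_n\>
\end{equation}
tends to $\Omega(\zeta)$ uniformly in $\zeta$.

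For $l\ge1$ let $Q=(z^l-\zeta^l)/(1-\bar\zeta z)=-\sum_{i=0}^{l-1}\zeta^{l-i}z^i$. The $i$th Taylor coefficient of $k^n_\zeta$ is $\bar\zeta^i(1-\overline{B_n(\zeta)}S_i(\zeta))$, where $S_i$ is the $i$th Taylor polynomial of $B_n$. As $B_nQ\perp K_{B_n}$,
\[
\<(z^l-\zeta^l)k^n_\zeta,k^n_\zeta\>=\<Q,k^n_\zeta\>=-l\zeta^l\Big(1-B_n(\zeta)\,\frac1l\sum_{i=0}^{l-1}\overline{S_i(\zeta)}\Big).
\]
The Fej\'er mean $\frac1l\sum_{i<l}S_i$ is bounded by $1$. It tends to $0$ uniformly as $n\to\infty$, because $B_n\to0$ weak star. Taking conjugates for negative $l$ and summing, we get
\[
\<(\psi-c)k^n_\zeta,k^n_\zeta\>\to-\sum_l|l|\hat\psi(l)\zeta^l\quad\text{uniformly}.
\]

For the last term in \eqref{eq:taylor} we use the isometric conjugation $C_nf=B_n\bar z\bar f$ of $L^2$. It commutes with $P_n$ and with multiplication by $\psi$, hence with $G_c(T)$. Also $B_n\chi_\zeta=-\zeta C_n\chi_\zeta$. With $x_n=P_n\chi_\zeta$ we thus have $y_n=x_n+\zeta\overline{B_n(\zeta)}\,C_nx_n$, and so
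\[
\big|\<G_c(T)y_n,y_n\>-2\<G_c(T)x_n,x_n\>\big|\le2\Big|\int B_n\,\overline{z\,x_n\cdot G_c(T)x_n}\,dm\Big|.
\]
Since $P_n\to P_+$ strongly, $x_n\to P_+\chi_\zeta$ and $G_c(T)x_n\to G_c(T_\psi)P_+\chi_\zeta$ in $L^2$. Since $B_n\to0$ weak star, the right side tends to $0$. These limits are uniform in $\zeta$, because $\chi_\zeta$ and $G_{\psi(\zeta)}$ depend continuously on $\zeta$, in $L^2$ and in $C[-\|\psi\|_\infty,\|\psi\|_\infty]$ respectively, and so range over compact sets.
\end{proof}

For $g(x)=x^2$ and $\psi=2\Re z$ or $\psi=2\Im z$ one finds $\Omega=2-2\psi^2$. These two functions add up to $-4$. Hence the order $\int|B_n'|^{-1}dm$ of the error cannot be improved for any non-Blaschke sequence.

\section{Examples}\label{se:examples}

The first two examples show that $1/2$ is the critical exponent for the approach of the zeros to the circle.

\begin{example}
Suppose $d_j\ge cj^{-1/2}$ for some $c>0$. By \eqref{eq:kernel}, $|B_n'|\ge c\sqrt n/4$, so
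\[
w_{n,j}\le\frac4{c\sqrt n}\le\frac{4d_j}{c^2}\qquad(j\le n).
\]
Thus $(\mathrm C_\infty)$ holds, whatever the arguments of the zeros. As for Toeplitz matrices, \eqref{I} is then true for every $p$ and every $\psi\in L^p$.
\end{example}

\begin{example}
Let $1/2<a\le1$ and $d_j=j^{-a}$, so that $\sum d_j=\infty$. We choose arguments for which $(\mathrm C_1)$ fails. Fix $\beta\in(1/2,a)$, and for $l\ge1$ put
\[
M_l=\lfloor2^{l\beta}\rfloor,\qquad J_l=\{2^l+1,\dots,2^l+M_l\},\qquad J=\bigcup_lJ_l.
\]
Give the zeros indexed by $J_l$ the arguments of the $M_l$th roots of unity, and place all other zeros on $[0,1)$. Then $\sum_Jd_j\le\sum_l2^{l(\beta-a)}<\infty$.

Let $2^{l+1}\le n<2^{l+2}$. Each $\zeta\in\bbT$ is within $\pi/M_l+2^{-la}=O(n^{-\beta})$ of a zero indexed by $J_l$, so $|B_n'|\ge cn^{2\beta-a}$ with $c>0$. Write $B_n=u_nv_n$, where $u_n$ collects the factors indexed by $J$. For fixed $\zeta\ne1$ we have $|v_n'(\zeta)|=O(n^{1-a}\log n)$. As $2\beta>1$, it follows that $|v_n'/B_n'|\to0$ almost everywhere, and $\sum_{j\in J,\,j\le n}w_{n,j}\to1$.

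An explicit symbol for which \eqref{I} fails is $\psi=\prod_Jb_{\lambda_j}$. Since $\bar\psi k^{u_n}_\zeta\perp H^2$, \eqref{eq:split} gives $\|T_n[\psi]^*k^n_\zeta\|^2\le|v_n'(\zeta)|$. So for every $p$
\[
|\tau_n(T_n[\psi]^p)|\le\int|v_n'/B_n'|^{1/2}\,dm\to0,\qquad\text{whereas}\quad\int\psi^p\,dm=\psi(0)^p>0.
\]
\end{example}

The last example shows that $L^2$ cannot be replaced in Theorem~\ref{th:main}(2) by any $L^s$ with $s<2$.

\begin{example}
For $0<r<1$ let $\theta_r=zb_r$. The functions $1$ and $e_r=z\sqrt{1-r^2}/(1-rz)$ form an orthonormal basis of $K_{\theta_r}$, and $\|e_r\|_s\to0$ as $r\to1$ for each $s<2$. Put $\phi_r=2\Im e_r$. Under $z\mapsto\bar z$ the function $\phi_r$ is odd and $|e_r|$ is even, while $\int\phi_r\bar e_r\,dm=-i$. So $T_{\theta_r}[\phi_r]$ has zero diagonal and eigenvalues $\pm1$. Grouping Taylor coefficients modulo $N$ shows that $T_{\theta_r(z^N)}[\phi_r(z^N)]$ is the direct sum of $N$ copies of this operator.

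We build the sequence in blocks. The $l$th block consists of the $2N_l$ zeros of $\theta_{r_l}(z^{N_l})$ and ends at the index $n_l$; set $n_0=0$ and $B_0=1$. The symbol is $\psi=\sum_l\psi_l$, with $\psi_l=L_l\phi_{r_l}(z^{N_l})$. At step $l$ take $N_l>ln_{l-1}$ and $L_l=3+\sum_{i<l}\|\psi_i\|_\infty$. Then take $r_l$ so close to $1$ that
\[
N_l^{1/2}\|e_{r_l}\|_1\le2^{-l},\qquad\|\psi_l\|_{2-1/l}\le\frac{2^{-l}}{1+\|B'_{n_{l-1}}\|_\infty}.
\]
Thus $\psi$ is real, $\psi\in L^s$ for all $s<2$, and $\|\psi\|_1\le1$.

The nonzero points of the $l$th block contribute $N_l|e_{r_l}(\zeta^{N_l})|^2$ to $\rho(\zeta)$. The square roots of these contributions are summable in $L^1$, so their total is finite almost everywhere. A set $J$ with $\sum_Jd_j<\infty$ contains only finitely many indices with $\lambda_j=0$; hence $\sum_J\PP_j<\infty$ almost everywhere. Since $|B_n'|\to\infty$, dominated convergence gives $(\mathrm C_1)$.

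Now let $n=n_l$. By construction $\|T_n[\psi-\psi_l]\|\le L_l-2$. The compression of $T_n[\psi]$ to $K_{\theta_{r_l}(z^{N_l})}$ therefore has $N_l$ eigenvalues in $[2,\infty)$ and $N_l$ in $(-\infty,-2]$. By the min--max principle, $T_n[\psi]$ has at most $n_{l-1}$ eigenvalues in $(-2,2)$. As $|B_n'|\ge N_l$, for $g(x)=(2-|x|)_+$ we obtain
\[
\tau_n(g(T_n[\psi]))\le\frac{2n_{l-1}}{N_l}\le\frac2l,\qquad\text{whereas}\quad\int g\circ\psi\,dm\ge2-\|\psi\|_1\ge1.
\]
So \eqref{II} fails, even for a compactly supported $g$.
\end{example}

\end{document}
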